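# The quasi-isometry classification of tree braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The braid group $B_nT$ of a finite tree $T$ is the fundamental group of the space of $n$-point subsets of $T$. We classify these groups up to quasi-isometry, for every tree and every number of strands. Two non-free tree braid groups are quasi-isometric exactly when their pairs $(n,T)$ are related by three explicit moves, and each class contains a unique reduced pair. We also show that non-free tree braid groups on at least seven strands are commensurable only if the trees and the numbers of strands agree.

**AMS Classification** 20F65, 20F36; 20F69, 55R80

**Keywords** Tree braid groups, configuration spaces, quasi-isometry, commensurability

## 1 Introduction

Let $T$ be a finite tree without vertices of degree $2$. The *tree braid group* $B_nT$ is the fundamental group of the space of $n$-point subsets of $T$. A vertex $v$ is *essential* if its degree $d(v)$ is at least $3$. A *leaf at $v$* is an edge joining $v$ to a vertex of degree $1$. A *branch at $v$* is the closure of a component of $T-v$ containing an essential vertex, regarded as a tree rooted at $v$.

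Ghrist [Gh] conjectured that graph braid groups are right-angled Artin groups. Farley and Sabalka [FS1] used discrete Morse theory to find a presentation of every $B_nT$. For $n\ge4$, the group turned out to be right-angled Artin exactly when the essential vertices lie on an arc [CD, FS2]. Tree braid groups are thus a class of their own, and one would like to know how much of $n$ and $T$ they remember. If $n\le3$, or if there is at most one essential vertex, then $B_nT$ is free of known rank [FS1]. All the other groups contain $\mathbb Z^2$, and these are the ones we consider.

Sabalka [Sa] solved the isomorphism problem for four and five strands. An and Oh [AO1, AO2] classified the groups $B_4T$ up to quasi-isometry. Their work uses Oh's intersection complex [Oh], an invariant of two-dimensional complexes that rests on Huang's theorem about top-dimensional flats [Hu]. With more strands the dimension is unbounded, and a maximal product subgroup need not contain a top-dimensional flat.

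The main theorem of this paper is the classification for all $n$. Given $n\geq4$, call an essential vertex *rigid* if

- (a) it has degree $3$ and two leaves; or
- (b) it has degree $3$ and one leaf, and $n\ge6$; or
- (c) it has no leaves and has degree at most $n-3$.

Call it *flexible* otherwise. Consider the following moves on $(n,T)$.

1. Attach a leaf at a flexible vertex.
2. At a flexible vertex with at least $\lfloor n/2\rfloor$ isomorphic branches, attach another copy of that branch.
3. If $T$ has exactly two essential vertices, attach leaves at $n-4$ distinct interior points of the edge between them, and replace $n$ by $4$.

We prove that $B_nT$ and $B_mT'$ are quasi-isometric if and only if $(n,T)$ and $(m,T')$ are related by these moves and their inverses (Theorem 5.3). For $n=4$, the first two moves correspond to the operations of An and Oh. The number of strands is a quasi-isometry invariant, apart from the coincidences caused by the third move.

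Commensurability is much more restrictive. For $n,m\ge7$, the groups $B_nT$ and $B_mT'$ have isomorphic subgroups of finite index only if $n=m$ and $T\cong T'$ (Theorem 5.4). In particular, in this range the pure braid group determines the tree. We do not settle commensurability for fewer strands.

Section 2 describes a cube complex for $B_nT$ and a poset that records its product regions. Section 3 realizes the moves by quasi-isometries, using a rearrangement of trees in the spirit of [Pa, PW]. Section 4 shows that quasi-isometries preserve the poset. It borrows the full support property of Morse flats from Huang, Kleiner and Stadler [HKS], and the use of branching and of finite median subalgebras from Bowditch [Bo2]. Section 5 recovers the tree from the poset and contains the main theorems, with examples.

## 2 Preliminary material

From now on $n\ge4$, $q=\lfloor n/2\rfloor$, and $T$ has at least two essential vertices.

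CAT(0) cube complexes carry the $\ell^1$ metric. We use the following standard facts about convex subcomplexes (see [BHS, Section 2]).

- They have the Helly property. Crossing hyperplanes that both meet a convex subcomplex cross inside it.
- The image of $C'$ under the gate (nearest point) map to $C$ is convex, and is crossed by exactly the hyperplanes that cross both. If $r\ge d(C,C')$, its Hausdorff distance from $N_r(C)\cap N_r(C')$ is bounded in terms of $r$.
- Convex subcomplexes crossed by the same hyperplanes are fibres of a convex product.

### 2.1 A cube complex

An edge of $T$ is *inner* if both ends are essential. An essential vertex is *extremal* if it has only one inner edge.

For an essential vertex $v$, define a graph $G_{v,n}$. Its vertices are the vectors $b$ of non-negative integers, indexed by the edges at $v$, whose sum $|b|$ is $n-1$ or $n$. A vertex $b$ with $|b|=n-1$ is joined to each $b+\delta_e$, where $\delta_e$ is a unit vector. For a point $p\in G_{v,n}$, let $b(p)$ be $p$ if it is a vertex, and the smaller end of its edge otherwise. Put
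$$K_nT=\Big\{(p_v)\in\prod_vG_{v,n}\ \Big|\ b_e(p_u)+b_e(p_v)\ge n\text{ for every inner edge }e=uv\Big\}.$$
Here $b_e(p_v)$ counts the points of a configuration in direction $e$ from $v$. When $|b|=n-1$, the remaining point is at $v$ or moving to it. The inner edge $e$ carries $b_e(p_u)+b_e(p_v)-n$ points.

Under this dictionary $K_nT$ is Świątkowski's complex, so it is non-positively curved with fundamental group $B_nT$ [Sw]. We use the same definition for any tree $S$ and any number of strands. Thus $K_0S$ is a point, $K_1S$ is a tree, and $K_kS$ is a point if $S$ is an edge.

Let $X$ be the universal cover of $K_nT$. An edge of $X$ changes one coordinate $p_v$, and we say that it and its hyperplane are *at $v$*. Hyperplanes at the same vertex do not cross.

The configurations in the open star of $v$ form a locally convex copy of $G_{v,n}$. Given $c$ with $|c|=n-2$ and three edges at $v$, the corresponding vertices $c+\delta_i$ and $c+\delta_i+\delta_j$ ($i\neq j$) form a *hexagon*. Hexagons lift to convex lines, and every vertex with $|b|=n-1$ lies on one.

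By [FS1], $B_2S$ is free of rank $\sum_v\binom{d(v)-1}2$. If $S$ has an essential vertex and $k\ge3$, the first Betti number of $B_kS$ is at least $3$.

### 2.2 Regions and factors

Let $\varepsilon$ be an inner edge $e$, oriented from $u$ to $v$. Let $\bar\varepsilon$ be its reverse, and let $T_\varepsilon$ be the branch at $u$ containing $v$. For $0\le a\le n$, the subcomplex
$$P(\varepsilon,a)=\{b_e(p_u)\ge a,\ b_e(p_v)\ge n-a\}\cong K_aT_\varepsilon\times K_{n-a}T_{\bar\varepsilon}$$
is locally convex. When $2\le a\le n-2$, the components of its preimage in $X$ are called *regions*.

A *factor* $U$ is a region $P(U)$ together with a choice of one of its two descriptions $(\varepsilon,a)$ and $(\bar\varepsilon,n-a)$. The other choice gives $U^\perp$. If the choice is $(\varepsilon,a)$, we call this the *type* of $U$, and call $a$ its *weight*. The *fibres* of $U$ are the copies of the universal cover of $K_aT_\varepsilon$ in $P(U)$, and $\mathcal H(U)$ is the set of hyperplanes crossing them.

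The factor is *cyclic* if $a=2$ and $T_\varepsilon$ is a tripod. Then $B_aT_\varepsilon=\mathbb Z$, and in all other cases its first Betti number is at least $2$. A region is *large* if neither factor is cyclic.

An edge of a fibre of $U$, and its hyperplane, are *terminal* if the edge is at an extremal vertex $w$ of $T$, and the other $a-1$ points of the fibre lie on leaves at $w$. No other point of the fibre can then move. Hence a terminal edge disconnects the fibre, and its hyperplane crosses no member of $\mathcal H(U)$. Some hexagon of $K_aT_\varepsilon$ contains a terminal edge.

**Lemma 2.1** (Crossing lemma). *Let $U$ have type $(\varepsilon,a)$, with $\varepsilon$ running from $u$ to $v$. Let $h\in\mathcal H(U)$ be terminal, and let $j\in\mathcal H(U)$ be at $v$. Every hyperplane crossing both $h$ and $j$ belongs to $\mathcal H(U^\perp)$.*

*Proof.* Such a hyperplane $k$ is not in $\mathcal H(U)$, so it suffices to show that it meets $P(U)$. Otherwise some hyperplane $k'$ dual to an edge leaving $P(U)$ equals $k$ or separates it from $P(U)$. Then $k'$ crosses $h$ and $j$. It is at $u$ or $v$, and it cannot be at $v$ since it crosses $j$. So $b_e(p_u)=a-1$ along $k'$. But $b_e(p_u)\ge a$ along $h$. ∎

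Order types by setting $(\varepsilon,a)\le(\varepsilon',a')$ if $T_\varepsilon\subseteq T_{\varepsilon'}$ and $a\le a'$. In this case, with $S=T_{\varepsilon'}\cap T_{\bar\varepsilon}$ the *middle tree*, the defining inequalities give
$$P(\varepsilon,a)\cap P(\varepsilon',a')\cong K_aT_\varepsilon\times K_{a'-a}S\times K_{n-a'}T_{\bar\varepsilon'}.\tag{1}$$
For factors, write $U\le V$ if their types are so ordered and their regions meet. By (1), some fibre of $U$ then lies in a fibre of $V$. Also by (1), every type comparable with that of $U$ is the type of a factor comparable with $U$.

**Lemma 2.2** (Containment lemma). *If a fibre of $U$ lies in a bounded neighbourhood of a fibre of $V$, then $U\le V$. If it lies in a bounded neighbourhood of $P(V)$, then $U\le V$ or $U\le V^\perp$. No region lies in a bounded neighbourhood of another.*

*Proof.* Choose $h$ and $j$ as in Lemma 2.1, each dual to an edge of a lifted hexagon. The fibre contains points arbitrarily far from each of them on both sides. So they cross any convex subcomplex that coarsely contains it. They do not cross each other, so if they cross $P(V)$, they lie together in $\mathcal H(V)$ or together in $\mathcal H(V^\perp)$.

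Suppose $h,j\in\mathcal H(V)$, where $V$ has type $(\varepsilon',a')$. Lemma 2.1 gives $\mathcal H(V^\perp)\subseteq\mathcal H(U^\perp)$, so $T_\varepsilon\subseteq T_{\varepsilon'}$. Since $h\in\mathcal H(V)$, we have $a\le a'$. A hyperplane separating the two regions would cross $h$ and $j$, hence would cross $P(U)$. So the regions meet, and $U\le V$.

If $P(U)$ is coarsely contained in $P(V)$, apply this to $U$ and $U^\perp$. They cannot lie below the same factor, so $U$ is $V$ or $V^\perp$. ∎

It follows that the factors form a poset $\mathcal U$, and that $\perp$ reverses its order.

**Lemma 2.3** (Interval lemma). *Let $U\le V$ have types $(\varepsilon,a)$ and $(\varepsilon',a')$. Every intermediate type occurs in $[U,V]$. If $\varepsilon=\varepsilon'$ or $a'-a\le1$, each occurs once. Otherwise $[U,V]$ is infinite.*

*Proof.* By the Helly property, $[U,V]$ consists of the factors of intermediate type whose regions meet $P(U)\cap P(V)$. This intersection is the universal cover of (1). An intermediate type cuts out a non-empty connected subcomplex of $K_{a'-a}S$, and the factors of that type correspond to its lifts. In the first case $K_{a'-a}S$ is simply connected. In the second it has infinite fundamental group, and the type $(\varepsilon,a')$ cuts out a single vertex. ∎

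**Lemma 2.4** (Product lemma). *Let $C_1\times C_2\subseteq X$ be a convex subcomplex. If both diameters exceed twice the number of essential vertices, then it lies in a region.*

*Proof.* Choose $v_i$ so that some geodesic in $C_i$ has three edges at $v_i$. No vertex of $T$ has edges of both $C_1$ and $C_2$ at it. So the path from $v_1$ to $v_2$ contains an edge $\varepsilon$, from $u$ to $v$, such that $C_1$ has an edge at $u$ and none at $v$.

Then $p_u$ depends only on the first coordinate of $C_1\times C_2$, and $p_v$ only on the second. If $a$ is the minimum of $b_e(p_u)$, the product therefore maps into $P(\varepsilon,a)$. A geodesic in $K_1T_\varepsilon$ has at most two edges at $v_2$, so $a\ge2$. Likewise $n-a\ge2$. ∎

### 2.3 Generic lines

Keep the notation of Lemma 2.1. A bi-infinite edge geodesic $\ell$ in a fibre of $U$ is *$N$-generic* if any $N$ consecutive edges include a terminal edge and an edge at $v$. Since terminal edges disconnect, the convex hull of $\ell$ lies within $N$ of $\ell$.

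**Lemma 2.5** (Generic lines lemma).

1. *Every fibre contains a periodic generic line $\ell_0$.*
2. *A hyperplane crossing two hyperplanes of an $N$-generic line, with at least $3N$ edges between them, belongs to $\mathcal H(U^\perp)$.*
3. *If $U$ is not cyclic, there is $r$ with the following property. Within $r$ of any vertex of a generic line $\ell$ there is a terminal edge that separates $\ell$ from half of a translate of $\ell_0$.*

*Proof.* (1) Take a hexagon at an extremal vertex $w$ through a terminal edge $\eta$. If $w=v$, lift it. Otherwise form a loop that runs once round it and once round a hexagon at $v$, using a connecting path that avoids $\eta$. A bi-infinite lift of this loop crosses a periodic sequence of lifts of $\eta$, each separating its two neighbours. Join these periodically by geodesics. The result is a geodesic. It has edges at $v$ because the loop has essential image in $G_{v,a}$.

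(2) Between the two hyperplanes we find, in order, a terminal hyperplane, one at $v$, and another terminal one. Each of the three separates the given two. Apply Lemma 2.1.

(3) The group $B_aT_\varepsilon$ has superlinear growth. So for large $r$, every $r$-ball contains more than $2r$ translates of a terminal edge of $\ell_0$. One of them is not on $\ell$. ∎

## 3 Quasi-isometries from moves

### 3.1 Marked graphs

Fix an essential vertex $v$, with set of inner edges $E$ and branches $T_e$ for $e\in E$. Adding points on $e$ gives inclusions $K_jT_e\subseteq K_{j+1}T_e$. For $j\ge2$, let $Y_e^j$ be $K_jT_e$ with the tree $K_1T_e$ collapsed to a base point $Y^0_e$.

A *state* is a vector $s\in\{0,2,3,\dots\}^E$ with $|s|\le n$. Put $Y^s=\prod_eY_e^{s_e}$. A *marked graph* $\Lambda$ has a state on each vertex and edge, the state of an edge being at most that of either end. Let $\mathcal W(\Lambda)$ be the graph of spaces with spaces $Y^s$, attached by inclusions. Let $\Lambda_{\ge s}$ be the subgraph of cells with state at least $s$.

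Mark $G=G_{v,n}$ by deleting the leaf coordinates of $b$ and replacing each entry $1$ by $0$. The fibre of $K_nT\to G$ over $p$ is $\prod_eK_{b_e(p)}T_e$, so $K_nT\simeq\mathcal W(G)$. Note that $G_{\ge s}\cong G_{v,n-|s|}$.

**Lemma 3.1.** *Let $\Lambda,\Lambda'$ be marked trees with the same marked vertex set. Suppose that the ends of each edge of either tree, of state $s$ say, are joined in the other by a path of uniformly bounded length with states at least $s$. Then the universal covers of $\mathcal W(\Lambda)$ and $\mathcal W(\Lambda')$ are quasi-isometric.*

*Proof.* Map the vertex spaces identically, and map (edge)$\,\times Y^s$ to (path)$\,\times Y^s$. This gives Lipschitz maps in both directions. Since $\Lambda_{\ge s}$ and $\Lambda'_{\ge s}$ are forests, the maps are homotopy inverse relative to the vertex spaces. Suitable lifts are then Lipschitz, and mutually inverse on the vertex spaces. ∎

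**Lemma 3.2** (Rewiring lemma). *Let $\Lambda$ be a finite connected graph with non-abelian fundamental group and coloured vertices. Let some edges be distinguished, including an edge $\eta$ on a cycle. For every large $D$, the lifts of $\eta$ in the universal cover can be replaced by new distinguished edges so that:*

- *the result is a tree, and the identity on vertices is bi-Lipschitz;*
- *every vertex has exactly $D$ distinguished edges to vertices of each colour occurring in $\Lambda$.*

*Proof.* Removing the lifts of $\eta$ cuts the universal cover into infinite *pieces*. The vertices of a piece are partitioned into *tiles*, the lifts of a maximal tree of $\Lambda-\eta$. A tile contains every colour and meets two lifts of $\eta$. Choose a root piece. Every other piece has an *entry tile*, with one child piece. All remaining tiles have two.

We process the pieces outward. When a piece is reached, its edge to its parent will already be placed. Each of its tiles will have one or two children, in and below which nothing has changed.

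Let $\theta$ be such a tile, and let $k$ be the number of distinguished edges its vertices still need. For large $D$ we have $k\ge2$, and $k$ is bounded independently of $\theta$. Choose a child of $\theta$. From the non-entry tiles of that child nearest its entry, transfer one child each to $\theta$, until $\theta$ has $k$ children. Attach these $k$ pieces by new edges. Each runs from a vertex of $\theta$ that needs an edge to a vertex of the required colour in the entry tile. The inductive condition holds for all $k$ pieces.

Every piece is eventually processed and, apart from the root, has one parent, so we obtain a tree. A new edge has bounded length in the old tree. The ends of an old edge are joined by at most two new edges and by bounded paths inside pieces. ∎

### 3.2 Proof that the moves preserve the quasi-isometry type

**Proposition 3.3.** *Let $v\in T$ and $v'\in T'$ be flexible. Suppose that each rooted tree occurs as a branch at $v$ and at $v'$ either equally often, or at least $q$ times at both. Then $B_nT$ and $B_nT'$ are quasi-isometric.*

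*Proof.* We modify $G$ in three steps, and do the same for $v'$. Call a state $s$ *low* if $|s|\le n-2$.

*Step 1.* Let $s\ne0$ be low. Then $G$ has a vertex $b$ of state exactly $s$ with $|b|=n-1$. If $v$ has a leaf, put the other $n-1-|s|$ points there. If not, then $d(v)\ge n-2$, so at least $n-2-|s|/2\ge n-1-|s|$ edges lie outside the support of $s$. Put the other points on distinct such edges. A hexagon through $b$ shows that

$(*)$ some edge of state exactly $s$ lies on a cycle of $G_{\ge s}$.

To obtain $(*)$ for $s=0$, attach a loop of state $0$. This is harmless. Indeed, an edge of a hexagon with $n-1$ points on a leaf is a non-separating edge of $K_nT$ lying in no square. Hence $B_nT=H*\mathbb Z$ with $H$ infinite, and this is quasi-isometric to $H*\mathbb Z*\mathbb Z$ [PW].

Call a vertex *clean* if it equals its state. For each other vertex, of state $s$, choose the first edge of a shortest path in $G_{\ge s}$ to a clean vertex. This edge has state $s$. The chosen edges form a forest with one clean vertex in each component. Collapse them towards the clean vertices. This preserves $(*)$ and the homotopy types of $\mathcal W(G)$ and of each $G_{\ge s}$.

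The resulting graph $\Lambda$ has one vertex for each state $t$ with $|t|\ge n-1$. Its edges whose states are not low obey the following rule.

(R1) A vertex of state $t$ with $|t|=n-1$ has, for each $e$ in the support of $t$, one edge of state $t$ to a vertex of state $t+\delta_e$. A vertex of state $t$ with $|t|=n$ has, for each $e$ with $t_e\ge3$, one edge of state $t-\delta_e$ to a vertex of that state.

*Step 2.* If $d(v)\ge4$, then $\Lambda_{\ge s}$ has non-abelian fundamental group for every low $s$. If $d(v)=3$, flexibility gives $n\le5$ and $|E|\ge2$. To allow for this, we pass to a finite cover, for both $v$ and $v'$, whenever $n\le5$.

The sign of the permutation defines connected double covers of the $Y_e^j$ for $j\ge2$, and hence a $(\mathbb Z/2)^E$-cover of $\mathcal W(\Lambda)$. Homotope its attaching maps to use one fixed lift of each base point. The cover becomes $\mathcal W(\hat\Lambda)$, with the double covers in place of the $Y^j_e$. The cells of $\hat\Lambda$ over a cell of state $s$ are indexed by $(\mathbb Z/2)^{E-\operatorname{supp}s}$. Rule (R1) persists, and each component of $\hat\Lambda_{\ge s}$ is a union of copies of $\Lambda_{\ge s}$.

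Since $n\le5$, a low state has at most one non-zero entry. If $|E|\ge2$, pick $e\notin\operatorname{supp}s$. Two copies differing in the $e$-coordinate share a vertex but no edge of state $s$. By $(*)$, their union has non-abelian fundamental group. We rename $\hat\Lambda$ as $\Lambda$.

*Step 3.* Define the *$s$-colour* of a state $t\ge s$ to consist of its entries on $\operatorname{supp}s$, together with the multiset of pairs (isomorphism class of $T_e$, $t_e$) for $e\in\operatorname{supp}t-\operatorname{supp}s$.

Pass to the universal cover $\tilde\Lambda$. For each low $s$, in order of increasing $|s|$, apply Lemma 3.2 to every component of $\tilde\Lambda_{\ge s}$. Use the $s$-colours, distinguish the edges of state $s$, and give the new edges state $s$. Earlier stages have not changed these components. By Lemma 3.1, no stage changes the quasi-isometry type of the universal cover of $\mathcal W$. The final tree satisfies (R1) and:

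(R2) A vertex of state $t$ has, for each low $s\le t$ and each $s$-colour, exactly $D$ edges of state $s$ to vertices of that colour.

Use the same $D$ for $v$ and $v'$. A state has at most $q$ non-zero entries, so by hypothesis the same colours are available in the two cases.

We now build an isomorphism of the two marked trees outward from a vertex. At each matched pair of vertices we keep a bijection of supports that preserves entries and isomorphism classes of branches. Rules (R1) and (R2) let us match the remaining edges at that pair. They also let us choose bijections at the far ends that agree with the given one on the supports of the edges. After fixing identifications of isomorphic branches, these data define an isomorphism of the two graphs of spaces. ∎

**Theorem 3.4.** *Each of the three moves preserves the quasi-isometry type of $B_nT$.*

*Proof.* Proposition 3.3 covers moves 1 and 2.

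Suppose $T$ has just two essential vertices $u,v$. Then $K_nT=\bigcup_{i+j=n}G_{u,i}\times G_{v,j}$. Collapsing nested maximal trees shows that $B_nT$ is the graph product of free groups $A_i$ and $A'_j$, for $2\le i,j\le n$, in which $A_i$ commutes with $A'_j$ when $i+j\le n$. The ranks of $A_2$ and $A'_2$ are $\binom{d(u)-1}2$ and $\binom{d(v)-1}2$. The others are at least $2$.

Let $T'$ result from move 3, with essential vertices $u=v_1,\dots,v_{n-2}=v$ in order. Using move 1, give the new vertices degree $4$. Apply [FS1, Theorem 5.3], with the base point on a leaf at $v_1$ and with the direction from $v_i$ to $v_{i+1}$ ordered last. All the conjugating words there are trivial. So $B_4T'$ is the free product of a non-abelian free group with a graph product of free groups $R_i$ ($i<n-2$) and $L_j$ ($j>1$). Here $R_i$ commutes with $L_j$ when $i<j$, and $R_i$ and $L_i$ have rank $\binom{d(v_i)-1}2$.

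Match $R_i$ with $A_{i+1}$, match $L_j$ with $A'_{n-j}$, and match the remaining free factors. Both groups are now graph products over one graph, and corresponding vertex groups are both $\mathbb Z$ or both non-abelian free. There are bi-Lipschitz bijections between them fixing the identity [Pa]. Applying these to the syllables of normal forms gives a bi-Lipschitz bijection of the graph products. ∎

## 4 Quasi-isometries and the poset of factors

Let $X'$ and $\mathcal U'$ belong to a second pair $(m,T')$, and let $\varphi:X\to X'$ be a quasi-isometry with multiplicative constant $L$.

### 4.1 Flats in asymptotic cones

Let $f:M\to M'$ be an induced $L$-bi-Lipschitz homeomorphism of asymptotic cones. These are complete geodesic median spaces, and convexity will mean median convexity. Limits of CAT(0) geodesics provide geodesics that depend continuously on their ends, so convex sets are contractible.

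A *square* is a cyclically ordered set of four distinct points, each between its neighbours. Its convex hull is the product of the intervals on two adjacent sides. A *rectangle* (respectively *box*) is an isometrically embedded $\ell^1$-product of two (respectively three) non-degenerate compact real intervals.

Any finite subset of $M'$ generates a finite median subalgebra. This is the vertex set of an isometrically embedded finite CAT(0) cube complex $\Upsilon\subseteq M'$ with weighted edges [Bo1]. To construct it, choose a geodesic for one edge dual to each hyperplane, carry it to the parallel edges by gate maps, and fill in products.

A limit of regions is a product $A\times B\subseteq M$. A *generic line* in $A$ or $B$ is a limit of $N$-generic lines for some fixed $N$. A *generic flat* is a product of a generic line in $A$ and one in $B$. By Lemma 2.5(1), every point of $A$ lies on a generic line. Suppose the factor is not cyclic. By Lemma 2.5(3), each point of a generic line is then the centre of an infinite tripod containing that line, whose three lines are all generic.

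**Lemma 4.1** (Support lemma). *A generic flat $F$ is convex. A loop in $F$ with non-zero winding number about $p\in F$ is not null-homotopic in $M-p$.*

*Proof.* Convexity follows from the bound on hulls in Section 2.3. Let $\pi:M\to F$ be the gate map, and suppose $d(x,F)=r>0$. We claim that one coordinate of $\pi$ is constant on the $r/3$-ball about $x$.

Otherwise there are $y,y'$ in this ball such that $\pi y$ differs from $\pi x$ in the first coordinate, and $\pi y'$ in the second. Pass to representing sequences. Some hyperplane $k$ separates $x,y,y'$ from the hull of the flat. It crosses every hyperplane of that hull which separates $x$ from $y$ or from $y'$. By Lemma 2.5(2), it belongs to both $\mathcal H(U^\perp)$ and $\mathcal H(U)$, which is impossible.

Now suppose a disc in $M-p$ fills the loop. Its projection covers a neighbourhood of $p$ in $F$. The part of the disc inside $F$ misses a neighbourhood of $p$. By the claim, the rest projects into countably many lines. This is a contradiction. ∎

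Using a geodesic homotopy, we deduce the following.

$(**)$ Let $c$ be such a loop, and let $c'$ be a loop in $M'$ whose uniform distance from $f\circ c$ is less than $d(f(p),f(c))$. Then every disc filling $c'$ contains $f(p)$.

**Lemma 4.2** (Straightening lemma). *Let $A\times B$ be a limit of large regions, and let $\ell\ni a$ and $\lambda\ni b$ be generic lines in $A$ and $B$.*

1. *The lines $f(\ell\times b)$ and $f(a\times\lambda)$ are convex. Near $f(a,b)$ they span a rectangle, no subrectangle of which is a face of a box.*
2. *If $a'\ne a$ and $b'\ne b$, then $f(a,b),f(a',b),f(a',b'),f(a,b')$ is a square.*

*Proof.* (1) Let $Q=f(\ell\times\lambda)$, and call the images of its coordinate lines *tracks*. Let $\rho=\gamma_1\times\gamma_2$ be a rectangle in $Q$. By Lemma 4.1, $\partial\rho$ is essential in the complement of each interior point. So $\rho$ is not a face of a box, whose other five faces would fill $\partial\rho$.

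The rectangle is also convex. Its hull is $I_1\times I_2$, where $I_i$ is the interval between the ends of $\gamma_i$. If $I_1\ne\gamma_1$, another geodesic $\gamma'$ with these ends misses an interior point of $\gamma_1$. Then $\partial\rho$ contracts in $(\gamma'\times\gamma_2)\cup(I_1\times\partial\gamma_2)$, which misses an interior point of $\rho$. The same applies to $I_2$.

Let $x\in Q$. Branching $\ell$ and $\lambda$ at the coordinates of $f^{-1}(x)$ gives two more generic flats. In each of the three flats take a circle about $f^{-1}(x)$. Choose a complex $\Upsilon$ whose vertices include $x$ and fine nets in the images of these circles. The approximating edge loops contract in the $2$-skeleton. By $(**)$, that skeleton contains a neighbourhood of $x$ in each of the three image planes. Near $x$, three half-planes meet along each of the two tracks through $x$, so these tracks lie in the $1$-skeleton.

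In a small conical neighbourhood of $x$ in $\Upsilon$, invariance of domain shows that $Q$ contains each open $2$-dimensional sector that it meets. Hence $Q$ is locally the cone on a cycle in the link of $x$. The four half-tracks are among the edges of this cone. We show that there are no others.

First suppose that $x$ is interior to a rectangle $\rho\subseteq Q$, and include its corners among the vertices of $\Upsilon$. Being convex, $\rho$ is then a subcomplex, a product of subdivided intervals. The four half-tracks are therefore its four axis directions at $x$, in cyclic order. So each axis-parallel open segment in the interior of $\rho$ lies locally in a track, and by connectedness it lies in one track.

For general $x$, an edge of the cone is the midline of the rectangle formed by the two adjacent sectors. It therefore lies in a track, which passes through $x$. So there are exactly four edges. Near $x$, the plane $Q$ is thus a convex rectangle with the tracks as axes.

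Each track is now locally convex. The distance from any point of $M'$ restricts to a proper convex function of arc length on it, with slopes $\pm1$. Its minimum is a gate, so the track is convex.

(2) Put $x=f(a,b)$, $x'=f(a',b)$ and $y=f(a,b')$. By (1), a generic tripod centred at $a$ has convex image at level $b$. The gate of $y$ lies in one leg. Let $\ell$ consist of the other two, so that $x$ is the gate of $y$ on $f(\ell\times b)$.

The convex lines $f(\ell\times b)$ and $f(\ell\times b')$ are at finite Hausdorff distance. So their gate maps are onto, and they span a product $f(\ell\times b)\times[x,y]$. Likewise, for a suitable $\lambda\ni b$, there is a product $f(a\times\lambda)\times[x,x']$.

Let $z$ be the median of $x,x',y$. If $z\ne x$, then $[x,z]$ and short segments of the two tracks pairwise span squares at $x$. They therefore span a box, contrary to (1). So $x$ lies between $x'$ and $y$. The other corners are the same. ∎

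### 4.2 Proof that regions are preserved

Fix $N$ so that every point of every region is uniformly close to a product of $N$-generic lines in that region. Call these products *standard flats*.

**Lemma 4.3.** *There is $R_0$ with the following property. Let $x$ lie on a standard flat $F$, let $R\ge R_0$, and let $C\subseteq X'$ be a convex subcomplex. If $\varphi$ maps the $R$-ball about $x$ in $F$ into $N_{R/4L}(C)$, then $d(\varphi x,C)\le R_0$.*

*Proof.* It suffices to show that, for all large $R$, the hypothesis for $R$ implies the hypothesis for $R/2$. We can then iterate. If this fails, rescale a sequence of counterexamples by $R$. In the limit, the image of the unit circle is within $1/4L$ of a closed convex set $C_\omega$, while some point $p$ at radius at most $1/2$ has $f(p)\notin C_\omega$. Project the image circle to $C_\omega$ and fill it there. This contradicts $(**)$. ∎

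A *grid* is a finite array of distinct points $x_{ij}\in M'$, with at least two rows and columns, in which any two rows and two columns give a square.

**Lemma 4.4.** *Let $P$ be a region, and form the cones at a fixed point $x$ of a standard flat $F\subseteq P$. If every finite subset of $f(P_\omega)$ lies in a grid, then $\varphi(P)$ lies in a neighbourhood of a region, of radius independent of $P$.*

*Proof.* We first show that a grid lies in a limit of regions. Represent it at scale $R$ by vertices $x_{ij}$, and let $H_j$ be the convex hull of column $j$. By the square condition, only $o(R)$ hyperplanes cross some $H_j$ but not all of them. Iterated gate maps give convex subcomplexes $C_j\subseteq H_j$ crossed by exactly the common hyperplanes. Then $d(x_{ij},C_j)=o(R)$. The $C_j$ are fibres of a convex product whose two diameters tend to infinity, so Lemma 2.4 applies.

Let $P'_1,\dots,P'_k$ be the regions within $R_0$ of $\varphi x$. Suppose that for each $i$ some $y_i\in f(P_\omega)$ is outside the limit of $P'_i$. Take a sequence of regions whose limit contains all the $y_i$, and the image of a fine finite net in the unit ball of $F_\omega$. By Lemma 4.3, almost every term is a single $P'_i$. This is a contradiction.

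So $f(P_\omega)\subseteq P'_\omega$ for a fixed region $P'$. Now apply Lemma 4.3, with $C=P'$, at each point of each standard flat of $P$. ∎

We also need a case of the theorem of Kapovich, Kleiner and Leeb [KKL, Theorem B and Section 4]. Consider products of two proper cocompact CAT(0) spaces, each containing a periodic rank one geodesic. A quasi-isometry between such products preserves the number of factors quasi-isometric to $\mathbb R$. After these factors are projected away, it is uniformly close to a product of quasi-isometries of the remaining factors, up to reindexing. This applies to regions, since an axis that crosses terminal edges has rank one.

**Theorem 4.5.** *Suppose $X$ has a large region. Then so does $X'$, and there is an isomorphism of posets $\Phi:\mathcal U\to\mathcal U'$ that respects $\perp$ and cyclic factors. Up to uniformly bounded Hausdorff distance, $\varphi$ maps $P(U)$ to $P(\Phi U)$, and, unless $U^\perp$ is cyclic, maps fibres of $U$ to fibres of $\Phi U$.*

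*Proof.* Let $P$ be large. By Lemmas 4.2(2) and 4.4, $\varphi(P)$ lies uniformly near a region $P'$.

Suppose $P'$ has a cyclic factor, so that $P'_\omega=\mathbb R\times B'$. A convex line in this product is an $\mathbb R$-fibre or lies in a $B'$-fibre. Branching lets us choose a generic flat for which neither track through a given point is an $\mathbb R$-fibre. The rectangle they span is then a face of a box, contrary to Lemma 4.2(1).

So $P'$ is large. The same argument for a quasi-inverse, with Lemma 2.2, shows that $\varphi(P)$ and $P'$ are uniformly Hausdorff close. By [KKL], the fibres of $P$ go uniformly close to fibres.

Now let $Z$ be cyclic. Its tripod lies on one side of the edge of a large region, so $Z\le U$ for some $U$ with $P(U)$ large. Choose fibres $Z_0\subseteq U_0$. Let $\lambda$ be a periodic generic line of $Z^\perp$, and let $g$ be a high power of its translation.

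All but boundedly many hyperplanes along a period of $g$ separate $Z_0$ from $gZ_0$. Members of $\mathcal H(U)$ cross every member of $\mathcal H(U^\perp)\subseteq\mathcal H(Z^\perp)$. So by Lemma 2.5(2), only boundedly many hyperplanes of $\lambda$ cross $U_0$, and likewise $gU_0$. Hence two distant hyperplanes of $\lambda$ separate $U_0$ from $gU_0$. Lemma 2.5(2) now gives $\mathcal H(U)\cap\mathcal H(gU)=\mathcal H(Z)$.

Thus $Z_0$ is the coarse intersection of two fibres of large regions. Its image is close to the gate image of one fibre in another. Translating, we see that $\varphi$ maps every fibre of $Z$ uniformly close to a convex subcomplex. In the cone, these fibres become disjoint convex lines at finite Hausdorff distance from one another. Finitely many points on them, together with their gates, lie in a grid. So Lemma 4.4 applies to $P(Z)$ too.

Using a quasi-inverse as before, we obtain a bijection of regions, and [KKL] gives $\Phi$. No region has two cyclic factors, since then there would be no large region.

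Finally, let $U\le V$. Cyclic factors are minimal in $\mathcal U$. If $V^\perp$ is not cyclic, then the fibres of both $U$ and $V$ are preserved, and Lemma 2.2 gives $\Phi U\le\Phi V$. If $U$ is not cyclic, apply this to $V^\perp\le U^\perp$. If both are cyclic, Lemma 2.2 gives $\Phi U\le\Phi V$ or $\Phi U=\Phi V^\perp$, and the latter contradicts $U\le V$. The same holds for $\Phi^{-1}$. ∎

## 5 Classification of tree braid groups

Let $\Phi$ be as in Theorem 4.5. By Lemma 2.3, each covering relation in $\mathcal U$ either raises the weight by one or moves the edge one step. Call these steps *red* and *blue* respectively. A maximal chain runs from a minimal type to a maximal type, and has $n-4$ red steps.

**Lemma 5.1** (Weight lemma). *Suppose that each of $(n,T)$ and $(m,T')$ has four strands or at least three essential vertices. Then $m=n$. Moreover $\Phi$ preserves weights, except possibly when $n=5$ and, in both trees, all inner edges share a vertex.*

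*Proof.* Two consecutive steps span an interval with four elements if their colours differ, and three otherwise. So along a maximal chain, $\Phi$ either preserves all colours or exchanges them all. With at least three essential vertices, every maximal chain has a blue step. Hence $n=4$ exactly when all chains have a single colour, and so exactly when $m=4$.

Let $n\ge6$, and suppose that colours are exchanged along a maximal chain. This remains true when one side of a four-element interval of length two is replaced by the other. By such replacements we can make the chain begin red, red, blue. By Lemma 2.3 these steps span an infinite interval, whereas blue, blue, red spans a finite one. So colours are preserved, and $m=n$. The case $m\ge6$ is symmetric.

There remains $n=m=5$. If the inner edges of $T$ have no common vertex, every factor lies on a maximal chain with at least two blue steps. Colours cannot be exchanged there, so the weight of the factor is preserved. For $T'$, use $\Phi^{-1}$. ∎

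Suppose now that $m=n$ and that $\Phi$ preserves weights, hence colours. Write $\varepsilon\sim\varepsilon'$ if $\Phi$ maps some factor of type $(\varepsilon,a)$ to one of type $(\varepsilon',a)$. Red steps show that this is independent of $a$, and it implies $\bar\varepsilon\sim\bar\varepsilon'$. Related edges have branches of equal *height*, defined as the largest number of blue steps in a chain descending from the factor.

Call $U$ and $V$ *siblings* if $U\le V^\perp$ and their branches are distinct branches at one vertex. Equivalently, $U\le V^\perp$ with exactly one blue step between them. So $\Phi$ preserves siblings.

**Lemma 5.2** (Rigid vertices lemma). *Let $\varepsilon\sim\varepsilon'$ start at $v$ and $v'$. If $v$ is rigid, then $v'$ has the same degree and the same number of leaves.*

*Proof.* We take the three kinds of rigid vertex in turn.

(a) This case occurs exactly when the factors of type $(\bar\varepsilon,2)$ are cyclic.

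(b) Let $n\ge6$, let $U$ of weight $2$ realize $\varepsilon\sim\varepsilon'$, and let $V$ be a sibling of weight $n-4$. By (1), $P(U)\cap P(V)$ is the product of a fibre of $U$, the universal cover of $K_2S$, and a fibre of $V$, where $S$ is the middle tree. The map $\varphi$ coarsely preserves this intersection and both families of fibres. It therefore induces a quasi-isometry from $B_2S$ to the corresponding group $B_2S'$. Now $B_2S=\mathbb Z$ exactly when $S$ is a tripod, that is, when $v$ has degree $3$ and one leaf.

(c) Let $U$ have type $(\varepsilon,a)$ with $2\le a\le n-3$. Form a graph whose vertices are the siblings of $U$ and the factors one red step above $U$. Join $V$ and $W$ when their regions meet. For these types, that means $V\le W$, $W\le V$ or $V\le W^\perp$. So $\Phi$ preserves the graph.

By the Helly property, the graph is connected exactly when the union $\Sigma$ of the traces of these regions on $P(U)$ is connected. In the notation of Section 3, put $s=a\delta_e$. Then $P(U)$ maps to $G_{\ge s}$, and $\Sigma$ is the preimage of the cells whose state is strictly greater than $s$.

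Suppose that $G$ has no vertex of state $s$ with $|b|=n-1$. Then no cell has state $s$, and $\Sigma=P(U)$. If there is such a vertex, an edge of state $s$ lies on a hexagon in $G_{\ge s}$. A hyperplane dual to its lift misses $\Sigma$, and $P(U)$ contains points arbitrarily far from it on both sides. Since $\Sigma$ is coarsely dense in $P(U)$, it is disconnected.

Such a vertex exists exactly when $v$ has a leaf or $d(v)-1\ge n-1-a$. So the graph is connected exactly when $v$ has no leaves and $a\le n-d(v)-1$. The set of these $a$ detects case (c) and determines $d(v)$. ∎

Call $(n,T)$ *reduced* if:

- $n=4$, or $T$ has at least three essential vertices; and
- every flexible vertex has exactly three leaves, and at most $q$ branches of each isomorphism class.

Every pair can be reduced. Apply move 3 if necessary, adjust the leaves by move 1 and its inverse, and delete surplus branches by the inverse of move 2.

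**Theorem 5.3** (Classification Theorem). *Let $n,m\ge4$, and let $T$ and $T'$ each have at least two essential vertices. The following are equivalent.*

1. *$B_nT$ and $B_mT'$ are quasi-isometric.*
2. *$(n,T)$ and $(m,T')$ are related by moves 1–3 and their inverses.*
3. *The two pairs reduce to isomorphic pairs.*

*Proof.* By Theorem 3.4, it suffices to show that reduced pairs with quasi-isometric groups are isomorphic.

A reduced pair without a large region has $n=4$, and each of its inner edges has an extremal end of degree $3$. There are three such pairs. Their essential vertices lie on a path, with degrees $(3,3)$, $(3,4)$ and $(3,5,3)$. By Section 3, their groups are quasi-isometric to $H*\mathbb Z$, where $H$ is respectively $\mathbb Z^2$, $\mathbb Z\times F_3$, and the right-angled Artin group of a path with three edges. These one-ended groups are pairwise not quasi-isometric [BN], so neither are the free products [PW]. Theorem 4.5 separates them from all other pairs.

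We may therefore assume that $\Phi$ exists, and then $m=n$ by Lemma 5.1. In the exceptional case of that lemma, the central vertex is flexible. The reduced tree is then determined by its numbers of extremal vertices of degrees $3$ and $4$, each at most two. These correspond to cyclic and non-cyclic minimal factors. A kind occurs twice exactly when $U\le V^\perp$ for two minimal factors of that kind. So $T\cong T'$.

Otherwise $\Phi$ preserves weights. Suppose $\varepsilon_1\sim\varepsilon'_1$ start at $v$ and $v'$, and let $\varepsilon_1,\dots,\varepsilon_r$ be distinct inner edges starting at $v$, with $r\le q$. Choose $U_1$ of weight $2$ realizing the relation. Its region contains a configuration in the star of $v$ with at least two points on each $\varepsilon_i$. The regions through that configuration give pairwise siblings of types $(\varepsilon_i,2)$. Applying $\Phi$, we conclude:

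$(\dagger)$ the $\varepsilon_i$ are related to $r$ distinct inner edges starting at $v'$.

We prove by induction on height that $\varepsilon\sim\varepsilon'$ implies $T_\varepsilon\cong T'_{\varepsilon'}$. Let $v$ and $v'$ be the terminal vertices. Since $\bar\varepsilon\sim\bar\varepsilon'$, Lemma 5.2 shows that both are flexible, or both are rigid of equal degree. In either case they have equally many leaves. By $(\dagger)$ with $r=2$, each inner edge starting at $v$ is related to one starting at $v'$.

For a rooted tree $\tau$ of smaller height than $T_\varepsilon$, let $k_\tau$ and $k'_\tau$ be its multiplicities as a branch at $v$ and $v'$. Induction and $(\dagger)$, applied in both directions, give $\min(k_\tau,q)=\min(k'_\tau,q)$.

If the vertices are flexible, then $k_\tau=k'_\tau$ because the trees are reduced. Suppose they are rigid. The two sums of multiplicities are equal, since each counts all branches except possibly $T_{\bar\varepsilon}$ or $T'_{\bar\varepsilon'}$, and these two have equal height. The sums are less than $2q$, so at most one $\tau$ has $k_\tau\ge q$. Again $k_\tau=k'_\tau$ for all $\tau$.

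If $T_{\bar\varepsilon}$ and $T'_{\bar\varepsilon'}$ were counted, they are isomorphic by induction, and we discard them. The remaining branches and the leaves agree, which completes the induction. Applying the result to $\varepsilon$ and $\bar\varepsilon$ gives $T\cong T'$. ∎

**Theorem 5.4.** *Let $n,m\ge7$, and let $T$ and $T'$ each have at least two essential vertices. If $B_nT$ and $B_mT'$ have isomorphic subgroups of finite index, then $n=m$ and $T\cong T'$.*

*Proof.* An isomorphism $H\to H'$ of such subgroups induces a quasi-isometry. Factors of weight $3$ give large regions, so $\Phi$ exists. It is equivariant by Lemma 2.2. A tree has just two essential vertices exactly when all chains have a single colour, and then every step is red. With Lemma 5.1, this shows that $m=n$ and that $\Phi$ preserves weights.

We use an elementary count. Let $J$ have index $i$ in a finitely generated free group $\Gamma$, and let $\Delta\le\Gamma$ be finitely generated. Summed over the $J$-orbits in $\Gamma/\Delta$, the Euler characteristics of the stabilizers give $i\,\chi(\Delta)$.

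Again we show by induction on height that $\varepsilon\sim\varepsilon'$ implies $T_\varepsilon\cong T'_{\varepsilon'}$. Let $v$ and $v'$ be the terminal vertices.

Suppose $v$ is extremal of degree $d$, and let $U$ of weight $4$ realize the relation. The stabilizer of $U$ acts through $B_4T_\varepsilon$ on the factors one step below $U$, which form the set $B_4T_\varepsilon/B_3T_\varepsilon$. The action of $B_4T_\varepsilon$ is faithful, because $B_3T_\varepsilon$ is a proper free factor. So $\Phi$ identifies the finite-index subgroups induced by $H$ and $H'$. By the count, it preserves the ratio
$$\frac{\chi(G_{v,4})}{\chi(G_{v,3})}=\frac{(d+2)(3d-7)}{4(2d-5)},$$
computed from $\chi(G_{v,k})=\binom{k+d-1}k-(d-1)\binom{k+d-2}{k-1}$. The ratio is strictly increasing for $d\ge4$, and cyclic factors detect $d=3$. So $d(v')=d$.

Otherwise, let $U$ of weight $2$ realize $\bar\varepsilon\sim\bar\varepsilon'$. For $k=2$ or $3$, choose a sibling $V$ of weight $n-2-k\ge2$, with middle tree $S$. By (1), the common stabilizer of $U$ and $V$ acts on $[U,V^\perp]$ through the free group $B_kS$. This group acts simply transitively on the factors of type $(\bar\varepsilon,2+k)$ in the interval. Thus $H$ and $H'$ induce isomorphic subgroups of $B_kS$ and $B_kS'$. They have the same index $i$, namely the number of orbits on these factors.

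Take $k=3$. The common siblings of $U$ and $V$ of weight $3$ form the union of the sets $B_3S/B_3\tau$, as $\tau$ ranges over the remaining branches at $v$. By induction, $\Phi$ preserves the isomorphism classes of these branches and of the branch of $V$. A class of multiplicity $k_\tau$ contributes $i\,k_\tau\,\chi(B_3\tau)$ to the count, and $\chi(B_3\tau)\ne0$. So the multiplicities agree.

Now take $k=2$. Equality of the indices gives $\chi(B_2S)=\chi(B_2S')$. All terms of $\sum_w\binom{d(w)-1}2$ other than those of $v$ and $v'$ are already known to agree. So $d(v)=d(v')$, which completes the induction. As before, $T\cong T'$. ∎

**Example 5.5.** Let $T$ consist of three tripods glued at a leaf end of each. This is the running example of [FS1]. For $n=4$ or $5$ its centre is flexible, so we may add a leaf there and delete one branch. Hence $B_nT$ is quasi-isometric to the braid group of a tree whose essential vertices lie on an arc. That group is right-angled Artin, although $B_nT$ is not.

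For $n\ge6$, every essential vertex is rigid, and $B_nT$ is quasi-isometric to no other tree braid group. The same holds for any tree with at least three essential vertices, all of degree $3$.

**Example 5.6.** For $r\ge3$, let $T_r$ have a central vertex carrying one leaf and $r$ tripod branches. Then $B_nT_r$ and $B_nT_{r'}$ are quasi-isometric exactly when $\min(r,q)=\min(r',q)$. For $n\ge7$, no two of them are commensurable. More generally, if $n\ge7$ and $T$ has a flexible vertex, then the quasi-isometry class of $B_nT$ contains infinitely many commensurability classes of tree braid groups.
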